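\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\fld{{\mathbb F}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cP{{\mathcal P}}
\newcommand\ee{{\mathbf e}}
\newcommand\eps{\varepsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal State Transfer on Weighted Graphs of the Johnson Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate how well a state can be transferred on a real-weighted graph of the Johnson scheme $\cJ(2k,k)$ whose couplings have limited range. Let $F(k,m)$ be the supremum of the transfer fidelity between complementary vertices, over all times and all matrices $w_0A_0+\cdots+w_mA_m$. Vinet and Zhan proved that perfect state transfer is possible exactly when $m\ge 2^{\lfloor\log_2k\rfloor}$. Using polynomial approximation and exponential sums, we prove that as $k\to\infty$,
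\begin{enumerate}[(i)]
\item $F(k,m)\to1$ if $m/\log k\to\infty$, while $F(k,m)\to0$ if $m\le(\log k)^{\gamma}$ for a fixed $\gamma<1/3$, and
\item for $(\log k)^2\le m<2^{\lfloor\log_2k\rfloor}$, the quantity $-\log(1-F(k,m))$ has order $\log m+(m^4/k)^{1/3}$, up to a factor $\log^{2/3}(3k/m)$.
\end{enumerate}
We then show that the earliest times of perfect state transfer on unweighted graphs of Johnson schemes are precisely the numbers $\pi/g$ with $g$ even. For each such $g$ and almost all $k$, we count the corresponding graphs asymptotically.
\end{abstract}

\section{Introduction}\label{sec_intro}
A network of interacting spins can carry a quantum state from one qubit to another with no external control. The usefulness of such a network depends on the fidelity of the transfer, on the time it takes, and on the distance over which qubits have to be coupled. When the network is built on a distance regular graph, with coupling strengths that depend only on distance, the Hamiltonian lies in the Bose-Mesner algebra of an association scheme, and all three quantities can be studied through the eigenvalues of the scheme (see, for example, \cite{CGGV,CCTVZ}).

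On a hypercube, nearest-neighbor couplings already give perfect state transfer \cite{CDEL}. The Johnson scheme behaves very differently. Ahmadi, Shirdareh Haghighi and Mokhtar \cite{AHM} found that a single class of $\cJ(n,k)$ has perfect state transfer only if it is a perfect matching. Vinet and Zhan \cite[Theorem 3.7]{VZ} then determined all real weightings with perfect state transfer. Their theorem forces $n=2k$, and it forces the couplings to reach distance $2^{\lfloor\log_2k\rfloor}$, which is more than half the diameter. Recently, Song \cite{Song} refined this result by bounding the transfer time at the ranges where perfect state transfer is possible. For instance, if the range is at most $0.62k$, then the product of the time and the spectral width is exponential in $k$. These results concern exact transfer, and give no estimate of the fidelity at shorter ranges.

Vinet and Zhan also considered unweighted graphs. They gave a congruence test for perfect state transfer, listed the graphs where it occurs at time $\pi/2$, and found an example with time $\pi/4$ in $\cJ(62,31)$. Their test leaves open whether the times $\pi/8,\pi/16,\ldots$ occur, and whether the denominator can have an odd factor. In the binary Hamming scheme it cannot \cite[Section 4]{CCTVZ}.

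This leaves us with three questions.
\begin{enumerate}[(i)]
\item How far must the couplings reach if we only ask for a fidelity close to $1$?
\item How fast does the least possible error decay as the range grows towards $2^{\lfloor\log_2k\rfloor}$?
\item At which times can perfect state transfer first occur on an unweighted graph of a Johnson scheme?
\end{enumerate}

Our main result, Theorem \ref{thm_main}, is a quantitative form of the threshold of Vinet and Zhan that addresses the first two questions. Any fixed fidelity below $1$ is reached with range $O(\log k)$, which is exponentially shorter than exact transfer requires, and a power of $\log k$ is necessary. From range $(\log k)^2$ to range $k^{1/4}$ the least error lies between two negative powers of the range $m$. Beyond that, it decays roughly like $\exp(-(m^4/k)^{1/3})$. The upper and lower bounds do not match exactly, and we describe the remaining gaps in Section \ref{sec_fw}. The third question is answered completely: the times are $\pi/2,\pi/4,\pi/6,\ldots$, and each of them occurs in $\cJ(2k,k)$ for almost all $k$.

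In Section \ref{sec_bg} we express the fidelity as an exponential sum. We estimate this sum in Section \ref{sec_wt}, after extending the exact characterization of \cite{VZ} to fractional revival. Section \ref{sec_uw} treats unweighted graphs.

\section{Background}\label{sec_bg}
The quantum walk on a real-weighted graph $X$ has transition matrix
\[U(t)=\exp(-itA(X)).\]
We call $|U(t)_{uv}|$ the \textsl{fidelity} between distinct vertices $u$ and $v$ at time $t$. There is \textsl{perfect state transfer} if the fidelity equals $1$ at some time, and \textsl{pretty good state transfer} if its supremum over all times is $1$.

The Johnson scheme $\cJ(2k,k)=\{A_0,\ldots,A_k\}$ is defined on the $k$-subsets of a $2k$-set, with $(A_r)_{uv}=1$ when $|u\setminus v|=r$. A \textsl{weighted graph of $\cJ(2k,k)$} is a graph $X$ with
\[A(X)=w_0A_0+\cdots+w_kA_k,\qquad w_r\in\re.\]
Its \textsl{range} is the largest $r$ with $w_r\ne0$. Each row of $U(t)$ is a unit vector that is constant on the $\binom kr^2$ vertices at distance $r$. Hence the fidelity between $u$ and $v$ is at most $1/k$ unless $v$ is the complement $\bar u$ of $u$. For $k\ge2$ and $1\le m\le k$, we define
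\[F(k,m)=\sup\bigl\{|U(t)_{u\bar u}|:\ t\in\re,\ X\text{ has range at most }m\bigr\}.\]

We recall the spectrum of $X$ in the form given in \cite[Section 3]{VZ}; see also \cite{BI}. The scheme has primitive idempotents $E_0,\ldots,E_k$, where $E_s$ has constant diagonal and rank $\binom{2k}s-\binom{2k}{s-1}$. For $x=0,\ldots,k$, the eigenvalue of $A_k$ on $E_{k-x}$ is $(-1)^{k-x}$, and that of $A(X)$ is
\begin{equation}\label{eqn_f}
f(x)=\sum_{j=0}^k\binom{2j}jv_j\binom{x+j}{2j},
\end{equation}
where
\begin{equation}\label{eqn_v}
v_j=\sum_{r=j}^k(-1)^{r-j}\binom{k-j}{r-j}w_r,\qquad w_r=\sum_{j=r}^k\binom{k-r}{j-r}v_j.
\end{equation}
Throughout, we write $y=x+\frac12$. Then $\binom{x+j}{2j}$ is a polynomial of degree $j$ in $y^2$. So the spectra of the graphs of range at most $m$ are exactly the functions $q(y^2)$, with $q$ a real polynomial of degree at most $m$. Let
\[\cP_m=\left\{\tfrac x2+q(y^2):\ \deg q\le m\right\}\subseteq\re[x],\]
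and let
\[T_x=\binom{2k}{k-x}\Big/\binom{2k}k,\qquad \mu_x=T_x-T_{x+1}.\]
Thus $\mu_x$ is the diagonal entry of $E_{k-x}$, and $\mu_x+\cdots+\mu_k=T_x$.

We write $\ee(t)=\exp(2\pi it)$, and $\|t\|$ for the distance from $t$ to the nearest integer. Logarithms are natural unless a base is shown. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\begin{lemma}\label{lem_sum}
We have
\[F(k,m)=\sup_{P\in\cP_m}\left|\sum_{x=0}^k\mu_x\ee(P(x))\right|.\]
Moreover, $8\eps(k,m)\le1-F(k,m)\le20\eps(k,m)$, where
\[\eps(k,m)=\inf_{P\in\cP_m}\sum_{x=0}^k\mu_x\|P(x)\|^2.\]
\end{lemma}
\begin{proof}
The first claim follows from
\[U(t)_{u\bar u}=(U(t)A_k)_{uu}=\sum_x(-1)^{k-x}\mu_xe^{-itf(x)}.\]
Since $\cP_m$ is closed under adding constants, the absolute value in the supremum may be replaced by the real part. Now use $\sum_x\mu_x=1$ and $8\|t\|^2\le1-\cos2\pi t\le20\|t\|^2$.
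\end{proof}

Most of the mass of $\mu$ sits where $x$ has order $\sqrt k$. We need this in the following form.

\begin{lemma}\label{lem_mu}
For $x=0,\ldots,k$,
\[T_x\le e^{-x^2/(2k)},\qquad \frac{2y}{3k}\,e^{-6x^2/k}\le\mu_x\le\frac{2y}k.\]
Furthermore, with $\mu_{k+1}=0$,
\begin{equation}\label{eqn_var}
\sum_{N=1}^{k+1}|\mu_{N-1}-\mu_N|\,(N+\sqrt k)\le14.
\end{equation}
\end{lemma}
\begin{proof}
Direct computation gives
\[T_x=\prod_{i=1}^x\frac{k-i+1}{k+i},\qquad\mu_x=\frac{2x+1}{k+x+1}\,T_x.\]
The $i$-th factor is at most $e^{-(2i-1)/(2k)}$, and it is at least $e^{-2(2i-1)/k}$ if $i\le k/2$. If $x>k/2$, then $T_x\ge4^{-k}\ge e^{-6x^2/k}$. This proves the bounds on $T_x$ and $\mu_x$.

The same formulas show that $\mu_N>\mu_{N-1}$ if and only if $2N^2<k+1$. Such $N$ are at most $\sqrt k$, and the corresponding increments add up to at most $(2\sqrt k+1)/k\le3/\sqrt k$. Without absolute values, the sum in \eqref{eqn_var} equals $1+\sqrt k\mu_0\le2$. Restoring them adds at most $2\cdot2\sqrt k\cdot3/\sqrt k=12$.
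\end{proof}

We will also use two classical facts about a prime $p$. By Kummer's theorem, the exponent of $p$ in $\binom{2j}j$ is the number of carries in the base-$p$ addition $j+j$. By Lucas' theorem, $\binom ab$ is congruent modulo $p$ to the product of the binomial coefficients of the corresponding base-$p$ digits.

\section{Weighted graphs of $\cJ(2k,k)$}\label{sec_wt}
In this section, $k\ge2$ and $1\le m\le k$, and we set
\[\ell=\lfloor\log_2k\rfloor,\qquad L=(m^4/k)^{1/3}.\]

We begin with exact transfer. Say that $X$ has \textsl{fractional revival with angle $\vartheta$} at time $\tau$ if $U(\tau)$ is a scalar multiple of
\[\exp(-i\vartheta A_k)=\cos\vartheta\,I-i\sin\vartheta\,A_k.\]
Perfect state transfer is the case $\vartheta=\pi/2$. A criterion in terms of eigenvalues, valid in any symmetric scheme, is given in \cite{CCTVZ}. In the Johnson scheme it can be solved for the weights.

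\begin{theorem}\label{thm_fr}
A weighted graph of $\cJ(2k,k)$ has fractional revival with angle $\vartheta$ at time $\tau$ if and only if
\[\binom{2j}j\bigl(\tau v_j-(-1)^{k-j}\vartheta\bigr)\in2\pi\ints,\qquad j=1,\ldots,k.\]
In particular, the angle $\vartheta$ is attained with range at most $m$ if and only if $\vartheta\binom{2j}j\in2\pi\ints$ for $m<j\le k$.
\end{theorem}
\begin{proof}
The revival occurs if and only if all eigenvalues of $\tau A(X)-\vartheta A_k$ are congruent modulo $2\pi$. By \eqref{eqn_f} and \eqref{eqn_v}, the eigenvalue at $x$ minus the eigenvalue at $0$ is
\[\sum_{j=1}^k\binom{2j}j\bigl(\tau v_j-(-1)^{k-j}\vartheta\bigr)\binom{x+j}{2j}.\]
The integer matrix with entries $\binom{x+j}{2j}$, for $1\le x,j\le k$, is unitriangular, and the first claim follows. For the second, the range is at most $m$ exactly when $v_j=0$ for all $j>m$, and the other $v_j$ are arbitrary.
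\end{proof}

By Kummer's theorem, $\frac12\binom{2j}j$ is odd precisely when $j$ is a power of $2$. So the case $\vartheta=\pi/2$ is the characterization of Vinet and Zhan, whose integers $c_j$ are $\frac\tau\pi\binom{2j}jv_j$.

We now turn to ranges below $2^\ell$, and give two constructions. The first makes the spectrum almost equally spaced on the part that carries most of the mass. This principle is familiar from ballistic transfer in spin chains \cite{ABCVV}. Here it amounts to approximating $y$ by a polynomial in $y^2$. The approximation converges geometrically, because $\mu$ allows us to ignore a neighborhood of $y=0$.

\begin{lemma}\label{lem_log}
If $\lambda=m/\log k\ge2$, then $\eps(k,m)\le C\lambda^{-2}\log\lambda$.
\end{lemma}
\begin{proof}
Put
\[b=4\sqrt{k\log\lambda},\qquad a=\frac b\lambda,\qquad\rho=\frac{b-a}{b+a}\le e^{-2/\lambda},\]
so that $\rho^m\le k^{-2}$. Every $y\in[a,b]$ can be written as $\frac{a+b}2|1+\rho e^{i\phi}|$, where $\cos\phi=(2y^2-a^2-b^2)/(b^2-a^2)$. The expression
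\begin{equation}\label{eqn_q}
q(y^2)=\frac{a+b}2\left|\sum_{j=0}^m\binom{1/2}j\rho^je^{ij\phi}\right|^2
\end{equation}
is a cosine polynomial of degree at most $m$, so it defines a real polynomial $q$ of degree at most $m$. Since $\sum_{j\ge1}|\binom{1/2}j|=1$, the sum in \eqref{eqn_q} differs from $(1+\rho e^{i\phi})^{1/2}$ by at most $\rho^m$, and both have modulus at most $2$. Hence
\[|q(y^2)-y|\le4b/k^2,\qquad a\le y\le b.\]

Take $P(x)=(y-q(y^2))/2$, which lies in $\cP_m$. By Lemma \ref{lem_mu}, the points with $y>b$ have total mass at most $e^{-b^2/(8k)}=\lambda^{-2}$. Points with $y<a$ exist only if $a>1/2$, and then their mass is at most $(a+\frac12)^2/k\le4a^2/k$. Using $\|P(x)\|\le1/2$ on these two sets, we get
\[\eps(k,m)\le\frac{4b^2}{k^4}+\frac{a^2}k+\frac1{4\lambda^2}=\frac{64\log\lambda}{k^3}+\frac{16\log\lambda}{\lambda^2}+\frac1{4\lambda^2}.\]
The result follows, as $\lambda\le2k$.
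\end{proof}

The graph obtained here is explicit: its spectrum is \eqref{eqn_q}, and the transfer takes place at time $\pi$. We have $|q(y^2)|\le4b$ on $[a,b]$, and the above expression for $\cos\phi$ has modulus at most $k$ for $0\le y\le k+\frac12$. By Chebyshev's bound on the growth of a polynomial outside an interval, all eigenvalues have modulus at most $4b(2k)^m$. Thus, for a fixed fidelity, the product of time and spectral width is $\exp(O(\log^2k))$. This may be compared with Song's exponential lower bound for exact transfer.

The second construction exploits the fact that phases only matter modulo $1$. It uses the discrete Chebyshev polynomials, which also appear in \cite{Song}. Their rapid growth just outside their nodes is an instance of a phenomenon studied by Coppersmith and Rivlin \cite{CR}. The following facts are in Szeg\H{o} \cite[Section 2.8]{Szego}; the symmetry is a consequence of orthogonality. Here $\Delta$ is the forward difference operator.

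\begin{theorem}\label{thm_gram}
For $0\le n<M$, the polynomial $G(z)=n!\,\Delta^n\left[\binom zn\binom{z-M}n\right]$ has degree $n$, satisfies $G(M-1-z)=(-1)^nG(z)$, and
\[\sum_{z=0}^{M-1}G(z)^2=\frac M{2n+1}\prod_{i=1}^n(M^2-i^2).\]
\end{theorem}

\begin{lemma}\label{lem_greedy}
We have $\eps(k,m)\le\frac12k^3e^{-L/2}$.
\end{lemma}
\begin{proof}
We first construct, for each integer $t\ge0$, a polynomial $g_t(x)$ of degree at most $m$ in $y^2$ such that
\begin{equation}\label{eqn_g}
g_t(t)=1,\qquad|g_t(x)|\le\sqrt t\,e^{-m^2/t}\quad\text{for }x=0,\ldots,t-1.
\end{equation}
For $t\le m$, take $g_t(x)=\binom{x+t}{2t}$. For $t>m$, take $G$ from Theorem \ref{thm_gram} with $n=2m$ and $M=2t$. Only one term of the $n$-th difference survives at $z=M$, so $G(M)=(M+1)\cdots(M+n)$. Let $g_t(x)=G(x+t)/G(M)$. This is invariant under $x\mapsto-1-x$, so it is a polynomial of degree $m$ in $y^2$, and
\[\sum_{x=0}^{t-1}g_t(x)^2=\frac t{4m+1}\prod_{i=1}^{2m}\frac{2t-i}{2t+i}\le t\prod_{i=1}^{2m}e^{-i/t}\le te^{-2m^2/t}.\]

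Let $N=\lfloor(m^2k)^{1/3}\rfloor$, so $1\le N\le k$. Choose $b_0,\ldots,b_N\in[-\frac12,\frac12]$ one after another, so that $\frac x2+\sum_{t\le x}b_tg_t(x)$ is an integer for $x=0,\ldots,N$. Put
\[P(x)=\frac x2+\sum_{t=0}^Nb_tg_t(x).\]
For $x\le N$, only the terms with $t>x$ contribute to $\|P(x)\|$. So \eqref{eqn_g} gives
\[\|P(x)\|\le\tfrac12N^{3/2}e^{-m^2/N}\le\tfrac12k^{3/2}e^{-L}.\]
The remaining points have mass at most $e^{-(N+1)^2/(2k)}\le e^{-L/2}$. Therefore $\eps(k,m)\le\frac14k^3e^{-2L}+\frac14e^{-L/2}$.
\end{proof}

Next we show that the exponent $L$ is nearly optimal. The proof uses small integer vectors with many vanishing moments. These come from the classical pigeonhole argument for the Prouhet--Tarry--Escott problem (compare \cite{BV,BEK}).

\begin{lemma}\label{lem_obs}
If $m<2^\ell$, then
\[\eps(k,m)\ge c\,m^{-7}\exp\left(-CL\log^{2/3}(3k/m)\right).\]
\end{lemma}
\begin{proof}
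Call an integer vector $(a_0,\ldots,a_k)$ an \textsl{obstruction} if $\sum_xa_xx$ is odd and $\sum_xa_xq(y^2)=0$ whenever $\deg q\le m$. For such a vector and any $P\in\cP_m$, the number $\sum_xa_xP(x)$ is half an odd integer, so $\sum_x|a_x|\,\|P(x)\|\ge1/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn_obs}
\sum_{x:\,a_x\ne0}\mu_x\|P(x)\|^2\ge\frac{\min\{\mu_x:a_x\ne0\}}{4\sum_xa_x^2}.
\end{equation}

One obstruction comes from the scheme $\cJ(2j,j)$ with $j=2^\ell$. Let
\[a_x=(-1)^x\left(\binom{2j}{j-x}-\binom{2j}{j-x-1}\right).\]
A matrix $A$ of range at most $m<j$ in that scheme has $\operatorname{tr}(AA_j)=0$, which says that $\sum_xa_xq(y^2)=0$ for $\deg q\le m$. In particular $\sum_xa_x=0$. As $\sum_x|a_x|=\binom{2j}j$, the entries with $x$ odd add up to the odd number $-\frac12\binom{2j}j$. So this vector is an obstruction. Since $\mu_x\ge4^{-k}$, inequality \eqref{eqn_obs} gives $\eps(k,m)\ge4^{-3k-1}$.

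Write $\kappa=3k/m$. As $L=k(3/\kappa)^{4/3}$, we have proved the lemma whenever $\kappa$ is bounded by an absolute constant. For the other cases, set
\[n=2m+1,\quad d_0=\lceil(\kappa\log\kappa)^{1/3}\rceil,\quad d=\min\{d_0,4n\},\quad M=nd,\quad h=\lceil\sqrt k/M\rceil.\]
Note that $d\ge2$ and $hM\le\sqrt k+M$. If $2hM>k$, then $k<16$ or $M>k/4$. These give $\kappa<48$ and $\kappa<36d_0$ respectively, so $\kappa$ is bounded. Hence we may assume $2hM\le k$.

Let $H=(ed)^{2n/d}$. To each $b\in\{0,\ldots,\lfloor H\rfloor\}^M$, assign the $n$ integers
\[\sum_{i=0}^{M-1}b_i\binom ir,\qquad r=0,\ldots,n-1.\]
Each lies between $0$ and $\lfloor H\rfloor\binom M{r+1}\le\lfloor H\rfloor(ed)^n$. Since
\[(\lfloor H\rfloor+1)^{M-n}>H^{M/2}=(ed)^{n^2},\]
two vectors are assigned the same integers. Subtract them and divide by the greatest common divisor of the entries. We obtain integers $b_0,\ldots,b_{M-1}$, not all even, such that $|b_i|\le H$ and $\sum_ib_i\varphi(i)=0$ for every polynomial $\varphi$ of degree at most $2m$. Let $i_0$ be the least index with $b_{i_0}$ odd.

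For each integer $t$ with $0\le t\le(h-1)/2$, we fold this vector into an obstruction. Put
\[z_i=2t-2h(i-i_0),\qquad x_i=\begin{cases}z_i,&i\le i_0,\\-1-z_i,&i>i_0.\end{cases}\]
Then $0\le x_i<2hM\le k$, and $x_i$ is odd exactly when $i>i_0$. Different pairs $(t,i)$ give different $z_i$, and hence different $x_i$. Place $b_i$ in position $x_i$, and zeros elsewhere. As $(x_i+\frac12)^2=(z_i+\frac12)^2$ is a quadratic polynomial in $i$, this vector annihilates $q(y^2)$ for $\deg q\le m$. Also,
\[\sum_ib_ix_i\equiv\sum_{i>i_0}b_i=-\sum_{i\le i_0}b_i\equiv1\pmod2.\]
We thus have $\lceil h/2\rceil$ obstructions with disjoint supports.

On the support of the $t$-th one, $y\ge2t+\frac12$, so Lemma \ref{lem_mu} gives
\[\mu_x\ge\frac{2t+1}{3k}\,e^{-24h^2M^2/k}.\]
Now add up \eqref{eqn_obs} over $t$. Since $\sum_t(2t+1)\ge h^2/4\ge k/(4M^2)$ and $h^2M^2\le2k+2M^2$, we find
\[\eps(k,m)\ge c\,M^{-3}H^{-2}e^{-48M^2/k}.\]
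Here $M\le36m^2$, and
\[M^2/k\le27md_0^2/\kappa\le Cm\kappa^{-1/3}\log^{2/3}\kappa.\]
If $d=4n$, then $H^2=4en$. If $d=d_0$, then
\[\log H^2=(4n/d_0)\log(ed_0)\le Cm\kappa^{-1/3}\log^{2/3}\kappa.\]
Since $m\kappa^{-1/3}\le L$, the lemma follows.
\end{proof}

For very short ranges the fidelity in fact tends to zero. The reason is that every $P\in\cP_m$ satisfies
\begin{equation}\label{eqn_refl}
P(x)-P(-1-x)=x+\tfrac12.
\end{equation}
A large exponential sum forces $\ee(P(x))$ to be nearly periodic, and \eqref{eqn_refl} then makes it cancel over each period. To make this uniform in $m$, we need Vinogradov's mean value theorem with an explicit constant. The following version is due to Hua \cite{Hua}; see also \cite[Section 1]{Steiner}. The integral is unchanged if the interval of summation is translated.

\begin{theorem}\label{thm_hua}
Let $n\ge2$, $t\ge1$, $s\ge\frac14n(n+1)+tn$ and $N\ge2$ be integers, and let $S(\alpha)=\sum_{x=0}^{N-1}\ee(\alpha_1x+\cdots+\alpha_nx^n)$. Then
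\[\int_{(\re/\ints)^n}|S(\alpha)|^{2s}\,d\alpha\le(7s)^{4st}(\log N)^{2t}N^{2s-\frac12n(n+1)+\frac12n(n+1)(1-1/n)^t}.\]
\end{theorem}

The first step in the next proof is Vinogradov's method of passing from a mean value to an individual sum.

\begin{lemma}\label{lem_weyl}
Let $n=2m$, $t=\lceil5n\log n\rceil$ and $s=2tn$. There is an absolute constant $C_0$ such that, if $\log N\ge C_0(n\log n)^3$, then every $P\in\cP_m$ satisfies
\[\left|\sum_{x=0}^{N-1}\ee(P(x))\right|\le4N^{1-1/(16s)}.\]
\end{lemma}
\begin{proof}
Let $\delta=4N^{-1/(16s)}$ and $\eta=\delta/1000$. Suppose that the sum exceeds $\delta N$ in modulus, so that $\delta<1$. Note that $\delta N\ge4\sqrt N$. Taking $C_0$ large, we may assume $n\le\sqrt N/4$. For a polynomial $R=\sum_j\beta_jx^j$, write $|R|_N=\sum_j|\beta_j|N^j$; this bounds $|R(x)|$ for $|x|\le N$.

For each integer $h$ with $0\le h\le\sqrt N$, let $\alpha(h)\in(\re/\ints)^n$ consist of the coefficients of $x,\ldots,x^n$ in $P(x+h)$. Then $|S(\alpha(h))|\ge\delta N-2h\ge\delta N/2$. Consequently $|S(\alpha)|\ge\delta N/4$ on the box
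\[\|\alpha_j-\alpha_j(h)\|\le\frac\eta{nN^j},\qquad j=1,\ldots,n.\]
Suppose these boxes are pairwise disjoint. Since $\frac12n(n+1)(1-1/n)^t\le n^{-3}\le1/8$, Theorem \ref{thm_hua} gives
\[\sqrt N\,(2\eta/n)^n(\delta/4)^{2s}\le(7s)^{4st}(\log N)^{2t}N^{1/8}.\]
We have $(\delta/4)^{2s}=N^{-1/8}$ and $(2\eta/n)^n\ge(125n)^{-n}N^{-1/8}$, so
\[N^{1/8}\le(125n)^n(7s)^{4st}(\log N)^{2t}.\]
The logarithm of the right side is $O((n\log n)^3+n\log n\log\log N)$, so this inequality fails if $C_0$ is large enough.

Hence the boxes of some $h_1<h_2$ meet. That is, $P(x+h_2)-P(x+h_1)$ is the sum of a constant, a polynomial with integer coefficients, and a polynomial of norm at most $2\eta$. Replacing $x$ by $x-h_1$ multiplies this norm by at most $(1+h_1/N)^n\le2$. With $h=h_2-h_1$, we get a real number $\beta$ and a polynomial $R$ of degree at most $n$ such that $|R|_N\le4\eta$ and
\[P(x+h)-P(x)\equiv\beta+R(x)\pmod1,\qquad x\in\ints.\]

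Choose a real polynomial $Q$ with $Q(x+h)-Q(x)=R(x)$. By Taylor's formula,
\[R=hQ'+\sum_{i\ge1}\frac{h^i}{(i+1)!}(hQ')^{(i)}.\]
On polynomials of degree at most $n$, differentiation multiplies the norm by at most $n/N$. As $hn/N\le1/4$, the sum on the right has norm at most $\frac12|hQ'|_N$. Therefore
\begin{equation}\label{eqn_Q}
|hQ'|_N\le8\eta.
\end{equation}

In what follows, periodicity refers to values at integers, taken modulo $1$. The function $\Pi(x)=P(x)-Q(x)-\beta x/h$ has period $h$. So does $\Pi(x)-\Pi(-1-x)$, and hence, by \eqref{eqn_refl}, so does
\[V(x)=Q(x)-Q(-1-x)+\beta(2x+1)/h.\]
Thus the polynomial
\[V(x+h)-V(x)=2\beta+R(x)+R(-1-h-x)\]
is integer valued. It has degree at most $n$, and its values at $x=0,\ldots,n$ lie within $8\eta<1/2$ of $2\beta$. It is therefore a constant integer, and $V/2$ has period $2h$.

Put $Q_0(x)=\frac12(Q(x)+Q(-1-x))$. Then
\[P_0=P-Q_0=\Pi+\frac V2-\frac\beta{2h}\]
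has period $2h$, and it satisfies \eqref{eqn_refl}. So $\ee(P_0(-1-x))=-\ee(P_0(x))$ for all integers $x$. Since $x\mapsto-1-x$ permutes the residues modulo $2h$, the values $\ee(P_0(x))$ add up to zero on any block of $2h$ consecutive integers. By \eqref{eqn_Q}, $Q_0$ varies by at most $16\eta$ on such a block inside $[0,N-1]$. Splitting $[0,N-1]$ into blocks and fewer than $2h$ further points, we obtain
\[\left|\sum_{x=0}^{N-1}\ee(P(x))\right|\le32\pi\eta N+2h<\delta N,\]
a contradiction.
\end{proof}

Putting the four lemmas together, we arrive at our main result.

\begin{theorem}\label{thm_main}
There are absolute constants $c,C>0$ such that the following hold for all $k\ge2$ and $1\le m\le k$, where $L=(m^4/k)^{1/3}$.
\begin{enumerate}[(i)]
\item If $m\log(2m)\le c(\log k)^{1/3}$, then
\[F(k,m)\le56\exp\left(-\frac{c\log k}{m^2\log(2m)}\right).\]
\item If $\lambda=m/\log k\ge2$, then
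\[1-F(k,m)\le\frac{C\log\lambda}{\lambda^2}.\]
\item If $m<2^{\lfloor\log_2k\rfloor}$, then
\[\frac c{m^7}\exp\left(-CL\log^{2/3}\frac{3k}m\right)\le1-F(k,m)\le10k^3\exp(-L/2).\]
For all other $m$, we have $F(k,m)=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (ii) and (iii) follow from Lemmas \ref{lem_sum}, \ref{lem_log}, \ref{lem_greedy} and \ref{lem_obs}, together with Theorem \ref{thm_fr}.

For (i), let $P\in\cP_m$ and $S_N=\sum_{x=0}^{N-1}\ee(P(x))$. If $c$ is small enough, Lemma \ref{lem_weyl} applies to every $N\ge k^{1/4}$. For smaller $N$ we use $|S_N|\le k^{1/4}$. In both cases,
\[|S_N|\le4(N+\sqrt k)\,k^{-1/(64s)}.\]
Summation by parts and \eqref{eqn_var} give
\[\left|\sum_{x=0}^k\mu_x\ee(P(x))\right|=\left|\sum_{N=1}^{k+1}(\mu_{N-1}-\mu_N)S_N\right|\le56\,k^{-1/(64s)}.\]
Finally, $s\le Cm^2\log(2m)$.
\end{proof}

For example, by (i) and (ii), the least range that gives fidelity $0.99$ lies between $c(\log k)^{1/3}/\log\log k$ and $C\log k$ for large $k$. By (iii), the least range that gives error $\exp(-k^\beta)$, for a fixed $0<\beta<1$, is $k^{(1+3\beta)/4+o(1)}$. Part (iii) also shows that the bound $m\ge2^{\lfloor\log_2k\rfloor}$ of Vinet and Zhan remains necessary for pretty good state transfer.

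If $k$ is large and $(\log k)^2\le m<2^\ell$, the bounds combine to
\[c\,(\log m+L)\le-\log(1-F(k,m))\le C\left(\log m+L\log^{2/3}(3k/m)\right).\]
Indeed, $\lambda\ge\sqrt m$, so the middle term is at least $\frac12\log m$ by (ii). It is also at least $L/2-\log(10k^3)$ by (iii), and $\log k\le4\log m$ whenever $L\ge1$.

\section{Graphs of $\cJ(2k,k)$}\label{sec_uw}
We now consider the $2^k$ graphs of $\cJ(2k,k)$, given by $w_0=0$ and $w_1,\ldots,w_k\in\{0,1\}$. For such a graph $X$, the numbers $v_j$ in \eqref{eqn_v} are integers. Since $\binom{2j}j$ is even, Theorem \ref{thm_fr} says that $X$ has perfect state transfer at time $\tau$ if and only if
\begin{equation}\label{eqn_pst}
\binom{2j}j\left(\frac{\tau v_j}\pi-\frac12\right)\in2\ints,\qquad j=1,\ldots,k.
\end{equation}

Suppose this holds, and let $g(X)$ be the greatest common divisor of the even numbers $\binom{2j}jv_j$ for $1\le j\le k$. Then $\tau g(X)/\pi$ is an integer. It is odd by the case $j=1$, and only its parity matters in \eqref{eqn_pst}. So the transfer times of $X$ are the odd multiples of $\pi/g(X)$, as is known from \cite{CGGV}. If $X$ has range $m$, then $v_m=1$, so $g(X)$ divides $\binom{2m}m$ and has no prime factor above $2k$.

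Our aim is to show that $g(X)$ takes every positive even value. For even $g>0$, define
\[d_j(g)=\frac{2g}{\gcd\left(2g,\binom{2j}j\right)},\qquad D(k,g)=\prod_{j=1}^kd_j(g).\]
At time $\tau=\pi/g$, condition \eqref{eqn_pst} reads
\begin{equation}\label{eqn_cong}
v_j\equiv g/2\pmod{d_j(g)},\qquad j=1,\ldots,k.
\end{equation}
When $g$ is a power of $2$, this is the test in \cite[Theorem 4.1]{VZ}. The difficulty is to solve it with weights $0$ and $1$.

For a prime $p$, call $k$ \textsl{$p$-rich} if at least $\sqrt{\log k}$ of its digits in base $p^2$ equal $p^2-1$. If $K$ has $n$ digits in base $p^2$, then the number of integers in $[1,K]$ with fewer than $\sqrt{\log K}$ such digits is at most
\begin{equation}\label{eqn_rare}
(n+1)^{\sqrt{\log K}}(p^2-1)^n=O(K^{1-\delta}),
\end{equation}
where $\delta>0$ and the implied constant depend on $p$. In particular, almost all $k$ are $p$-rich. Note also that a base-$p^2$ digit of $j$ that is at least $p^2/2$ causes a carry in $j+j$. So Kummer's theorem gives the following.
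\begin{equation}\label{eqn_digits}
\begin{gathered}
\text{If }p^a\nmid\tbinom{2j}j\text{, then fewer than }a\text{ digits of }j\\
\text{in base }p^2\text{ lie in }\{p^2-2,\,p^2-1\}.
\end{gathered}
\end{equation}

Alon, Linial and Meshulam \cite{ALM} showed that the subset sums of sufficiently many bases cover a vector space over a prime field. We follow their idea, and find the bases with the packing theorem of Edmonds \cite{Edmonds}, stated here for matrices.

\begin{theorem}\label{thm_edm}
The columns of a matrix of rank $n$ contain $\Lambda$ pairwise disjoint bases of the column space if and only if, for each set $S$ of columns, the columns outside $S$ have rank at least $n-|S|/\Lambda$.
\end{theorem}

To verify this condition we study orders of vanishing in characteristic $p$. The argument with Hasse derivatives below is a standard one; compare Massey, Costello and Justesen \cite{MCJ}, and St\"ohr and Voloch \cite{SV}.

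\begin{lemma}\label{lem_bases}
Fix a prime $p$ and an integer $a\ge1$. Let $J$ be the set of $j\in\{1,\ldots,k\}$ with $p^a\nmid\binom{2j}j$. Let $B$ be the matrix over $\fld_p$ with
\[B_{j,r}=(-1)^{r-j}\binom{k-j}{r-j},\qquad j\in J,\quad r=1,\ldots,k.\]
If $k$ is $p$-rich and sufficiently large, then the columns of $B$ contain $\Lambda=\lceil\log^2k\rceil$ pairwise disjoint bases of $\fld_p^J$.
\end{lemma}
\begin{proof}
Identify a row vector $(\xi_1,\ldots,\xi_k)$ with the polynomial $\sum_r\xi_rz^{k-r}$. Row $j$ of $B$ becomes $(z-1)^{k-j}$, so $B$ has rank $|J|$. By the \textsl{order} of a nonzero polynomial we mean the multiplicity of $1$ as a root. The number of distinct orders in a space of polynomials equals its dimension.

Given a set $S$ of columns, let $V$ be the span of $\{z^{k-r}:r\in S\}$, and let $W$ be the intersection of $V$ with the row space of $B$. The columns outside $S$ have rank $|J|-\dim W$. Let $T$ be the set of orders in $W$; each of them has the form $k-j$ with $j\in J$. By Theorem \ref{thm_edm}, it is enough to prove that $|S|\ge\Lambda|T|$.

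Suppose $t$ is an order in $V$, and $t'$ is obtained from $t$ by changing some base-$p$ digits to zero. We claim that $t'$ is also an order in $V$. Let $h=t-t'$, and let $\partial_h$ be the $h$-th Hasse derivative, so that $\partial_h(z-\zeta)^i=\binom ih(z-\zeta)^{i-h}$ for all $\zeta\in\fld_p$. The operator $z^h\partial_h$ multiplies each monomial by a scalar, and hence preserves $V$. By Lucas' theorem $\binom th\equiv1\pmod p$, so this operator sends a polynomial of order $t$ to one of order $t'$. This proves the claim.

Now work in base $b=p^2$. Choose a set $I$ of $R=\lceil\sqrt{\log k}\rceil$ positions where $k$ has the digit $b-1$. If $t=k-j\in T$ has the digit $0$ at a position of $I$, then $j$ has the digit $b-1$ or $b-2$ there. By \eqref{eqn_digits}, $t$ has fewer than $a$ zeros in $I$.

Consider the pairs $(t,Y)$, where $t\in T$ and $Y\subseteq I$ is a set of positions at which $t$ has nonzero digits. Give such a pair the weight $b^{-|Y|}$. The total weight is at least $|T|(1+1/b)^{R-a}$. Map each pair to the number $t'$ obtained from $t$ by changing the digits in $Y$ to zero. By the claim, there are at most $|S|$ images.

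Fix an image $t'$. The set $Y$ is determined by the set of zeros of $t$ in $I$, so there are at most $(R+1)^a$ choices for it. For each $Y$, there are at most $b^{|Y|}$ choices of $t$. Thus the pairs with image $t'$ have total weight at most $(R+1)^a$, and
\[|S|\ge\frac{(1+1/b)^{R-a}}{(R+1)^a}\,|T|.\]
For large $k$, the fraction exceeds $R^4\ge\Lambda$.
\end{proof}

It follows that the congruences \eqref{eqn_cong} hold with the frequency one would expect.

\begin{lemma}\label{lem_count}
Fix an even integer $g>0$. Let $k\to\infty$ through integers that are $p$-rich for each prime $p$ dividing $g$. Then the number of graphs of $\cJ(2k,k)$ with perfect state transfer at time $\pi/g$ is $(1+o(1))\,2^k/D(k,g)$.
\end{lemma}
\begin{proof}
Let $\Gamma=\bigoplus_{j=1}^k\ints/d_j(g)\ints$. Let $\gamma_r\in\Gamma$ have $j$-th coordinate $(-1)^{r-j}\binom{k-j}{r-j}$, and let $\gamma\in\Gamma$ have all coordinates $g/2$. Then \eqref{eqn_cong} says that $\sum_rw_r\gamma_r=\gamma$. The number of solutions in $\{0,1\}^k$ is
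\[\frac{2^k}{D(k,g)}\sum_\chi\overline{\chi(\gamma)}\prod_{r=1}^k\frac{1+\chi(\gamma_r)}2,\]
where $\chi$ runs over the characters of $\Gamma$. The trivial character contributes $1$ to the sum. Let $|\chi|$ be the number of $r$ with $\chi(\gamma_r)\ne1$. The values of $\chi$ are $2g$-th roots of unity, so its term has modulus at most $\cos(\pi/(2g))^{|\chi|}$.

Suppose $g$ has $\omega$ distinct prime factors, and put $\rho=\cos(\pi/(2g))^{1/\omega}$. Each character factors uniquely as $\chi=\prod_{p\mid g}\chi_p$, where the order of $\chi_p$ is a power of $p$. Since $|\chi|\ge|\chi_p|$ for each $p$,
\[\sum_\chi\cos(\pi/(2g))^{|\chi|}\le\prod_{p\mid g}\ \sum_{\chi_p}\rho^{|\chi_p|}.\]
It remains to show that each factor on the right is $1+o(1)$.

Let $p^a$ be the exact power of $p$ dividing $2g$. In the notation of Lemma \ref{lem_bases}, we have $\Gamma/p\Gamma=\fld_p^J$, and the $\gamma_r$ reduce to the columns of $B$. So there are disjoint sets $I_1,\ldots,I_\Lambda$ of indices such that each family $\{\gamma_r:r\in I_i\}$ spans $\Gamma/p\Gamma$. A character of $p$-power order is determined by its values on any one of these families. Otherwise a nontrivial character of $p$-power order would be trivial on the family, and so would a power of it of order $p$, which is a character of $\Gamma/p\Gamma$.

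Let $|\chi_p|_i$ count the $r\in I_i$ with $\chi_p(\gamma_r)\ne1$. Then $|\chi_p|\ge\Lambda\min_i|\chi_p|_i$, and therefore
\[\sum_{\chi_p\ne1}\rho^{|\chi_p|}\le\sum_{i=1}^\Lambda\sum_{\chi_p\ne1}\rho^{\Lambda|\chi_p|_i}\le\Lambda\left((1+2g\rho^\Lambda)^k-1\right).\]
This tends to $0$, because $\rho<1$ is fixed and $\Lambda=\lceil\log^2k\rceil$.
\end{proof}

We can now determine all the earliest transfer times.

\begin{theorem}\label{thm_uw}
A number is the earliest time of perfect state transfer on some graph of some scheme $\cJ(2k,k)$ if and only if it equals $\pi/g$ for a positive even integer $g$. Moreover, for each such $g$ there are $\delta>0$ and a set $\mathcal K$, containing all but $O(K^{1-\delta})$ of the integers in $[1,K]$, with the following property. As $k\to\infty$ in $\mathcal K$, the number of graphs of $\cJ(2k,k)$ whose earliest perfect state transfer is at time $\pi/g$ is
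\[(1+o(1))\,\frac{2^k}{D(k,g)}=2^{k-O(k^{1-\delta})}.\]
\end{theorem}
\begin{proof}
We have seen that the earliest time is $\pi/g(X)$ with $g(X)$ even, so it suffices to prove the counting statement. Fix $g$. If $d_j(g)>1$, then some prime power dividing $2g$ fails to divide $\binom{2j}j$. By \eqref{eqn_digits} and \eqref{eqn_rare}, there is $\delta_0\in(0,1)$ such that this happens for only $O(k^{1-\delta_0})$ values $j\le k$. Hence
\begin{equation}\label{eqn_D}
\log D(k,g)=O(k^{1-\delta_0}).
\end{equation}
Choose $p_0\ge g$ with $\log2/\log p_0\le\delta_0/2$. Let $\mathcal K$ consist of the integers that are $p$-rich for all primes $p\le p_0$. By \eqref{eqn_rare}, it has the required size for some positive $\delta\le\delta_0$.

Suppose $X$ has perfect state transfer at time $\pi/g$, and also earlier. Then $g(X)/g$ is an odd integer greater than $1$. So $X$ has perfect state transfer at time $\pi/(gp)$ for some odd prime $p\le2k$. In view of Lemma \ref{lem_count}, we only need to show that there are $o(2^k/D(k,g))$ such graphs.

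For an odd prime $p$, let $N_p$ be the number of $j\in\{1,\ldots,k\}$ with $p\nmid\binom{2j}j$. Halve every base-$p$ digit of an integer in $[0,k]$, rounding down. The result is an integer $j\in[0,k]$ for which $j+j$ has no carries, and each $j$ arises at most $2^{1+\log_pk}$ times. Therefore
\begin{equation}\label{eqn_Np}
N_p+1\ge\tfrac12k^{1-\log2/\log p}.
\end{equation}

First let $p\le p_0$. Then Lemma \ref{lem_count} applies to $gp$. We have $D(k,gp)\ge p^{N_p}D(k,g)$, and $N_p\to\infty$. So these finitely many primes contribute $o(2^k/D(k,g))$ graphs.

Now let $p>p_0$. If $p\nmid\binom{2j}j$, then \eqref{eqn_cong} for $gp$ forces $p\mid v_j$. By \eqref{eqn_v}, this determines $w_j$ from $w_{j+1},\ldots,w_k$. Thus at most $2^{k-N_p}$ graphs have perfect state transfer at time $\pi/(gp)$. By \eqref{eqn_Np}, the primes $p_0<p\le2k$ together contribute at most
\[2k\cdot2^{k+1-\frac12k^{1-\delta_0/2}}\]
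graphs, and this is $o(2^k/D(k,g))$ by \eqref{eqn_D}.
\end{proof}

In general, infinitely many $k$ must be left out of $\mathcal K$. Suppose $k$ is a power of $2$, and $g$ is an odd multiple of $2^h$ with $h\ge2$. Then the case $j=k$ of \eqref{eqn_cong} requires $w_k\equiv2^{h-1}\pmod{2^h}$, which is impossible.

\section{Future work}\label{sec_fw}
Theorem \ref{thm_main} places the transition from fidelity near $0$ to fidelity near $1$ between the ranges $(\log k)^{1/3-o(1)}$ and $(\log k)^{1+o(1)}$, but does not locate it. We expect that $F(k,m)\to0$ whenever $m=o(\log k)$. The exponent $1/3$ in our proof comes from the constant in Theorem \ref{thm_hua}.

Two further gaps concern the error. For $(\log k)^2\le m\le k^{1/4}$, our upper and lower bounds involve different powers of $m$. For larger $m$, their exponents differ by the factor $\log^{2/3}(3k/m)$. This factor comes from the pigeonhole step in Lemma \ref{lem_obs}, and a similar gap appears in the bounds of \cite{BEK} on how often an integer polynomial with small coefficients can vanish at $1$.

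Finally, the proof of Theorem \ref{thm_uw} counts graphs without exhibiting them. It would be useful to have explicit families, and to know the least $k$ for which the time $\pi/g$ occurs.

\end{document}
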